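\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remarks}[theorem]{Remarks}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\G{\Gamma}
\def\La{\Lambda}
\def\Sg{\Sigma}
\def\si{\sigma}
\def\ve{\varepsilon}
\newcommand{\ot}{\mathbin{\bar\otimes}}

\begin{document}

\title[A Short Proof of Product Rigidity]{A Short Proof of W$^*$-Rigidity for Products of Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the product rigidity theorem of Chifan, de Santiago, and Sinclair: if $\G$ is a product of $n$ non-amenable ICC bi-exact groups, then any group $\La$ for which $L(\La)$ is stably isomorphic to $L(\G)$ splits into $n$ direct factors, whose algebras are the given tensor factors up to amplification and unitary conjugacy. Weak amenability is not assumed. The direct factors of $\La$ are defined explicitly, and one Fourier estimate takes the place of the ultrapower technique and the finite index analysis in earlier proofs.
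\end{abstract}

\maketitle

\section{Introduction}

A recurring problem in the theory of II$_1$ factors is to decide which features of a countable group $\G$ survive the passage to its von Neumann algebra $L(\G)$. Direct product decompositions are a natural test case. A splitting of an ICC group always gives a tensor decomposition of its factor, but there is no converse in general. By Connes' theorem \cite{Co76} every amenable ICC group, whether it splits or not, generates the hyperfinite factor, which is its own tensor square. Products of hyperbolic groups behave in the opposite way. Ozawa and Popa \cite{OP03} showed that their factors have essentially unique prime decompositions, and Chifan, de Santiago, and Sinclair \cite{CdSS15} then proved that any other group generating such a factor must split accordingly. The purpose of this paper is to give a short proof of the latter theorem.

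A countable group $\G$ is \emph{bi-exact}, or in Ozawa's class $\mathcal S$, if it is exact and carries a map $\mu:\G\to\operatorname{Prob}(\G)$ with $\lim_{\gamma\to\infty}\|\mu(s\gamma t)-s\mu(\gamma)\|_1=0$ for all $s,t\in\G$; see \cite[Chapter 15]{BO08}. Hyperbolic groups are the basic examples. As in \cite{CdSS15}, we write $\mathcal S_{nf}$ for the non-amenable ICC members of $\mathcal S$.

\begin{main}\label{A}
Let $\G=\G_1\times\dots\times\G_n$ with $\G_1,\dots,\G_n\in\mathcal S_{nf}$, and suppose that $L(\G)^t=L(\La)$ for some $t>0$ and some group $\La$. Then there are a decomposition $\La=\La_1\times\dots\times\La_n$, scalars $t_i>0$ with $t_1\cdots t_n=t$, and a unitary $u\in L(\G)^t$ such that $uL(\La_i)u^*=L(\G_i)^{t_i}$ for all $i$.
\end{main}

This was proved in \cite{CdSS15} for weakly amenable $\G_i$, and without that assumption for $n=2$. The general statement is due to Chifan, Diaz-Arias, and Drimbe \cite[Theorem A]{CDD20}. Only the proof given here is new.

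The earlier proofs that we know of have three stages. First, bi-exactness is used to locate the images of the tensor factors under the comultiplication $\Delta$ of $L(\La)$. Second, Ioana's ultrapower technique \cite{Io11} produces a subgroup of $\La$ with large centralizer. This subgroup is neither canonical nor known to be normal, so a long third stage is needed to reach commuting subgroups whose product has finite index. In \cite{CdSS15} this is Theorem 4.3, which runs through eight claims and uses the strong solidity theorem of \cite{PV12}. Later treatments draw on the commensurability analysis of \cite[Section 6]{DHI16} and the augmentation technique of \cite{CDD20}; see \cite{Dr20}. The recent version for twisted group algebras \cite{CN26} also uses the ultrapower technique and finite index arguments.

We keep the first stage and bypass the other two. To a subalgebra $P\subseteq L(\La)$ we attach the set
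\[
\Omega(P)=\{h\in\La : P\text{ is compact over }L(C_\La(h))\},
\]
where compactness is a uniform version of intertwining (Definition \ref{def:compact}). It is almost immediate that $\Omega(P)$ is a \emph{normal} subgroup, and that $\Omega(P)$ and $\Omega(Q)$ commute when $L(\La)=P\ot Q$. The one substantial point is that these subgroups are large, and this comes from a direct estimate on Fourier coefficients (Theorem \ref{support}). In the end $\La=\Omega(Q)\times\Omega(P)$. Nothing about the tensor factors is used beyond the output of the first stage, so we obtain the following criterion.

\begin{main}\label{B}
Let $M=L(\La)=M_1\ot\cdots\ot M_n$, where $n\geq2$ and the $M_i$ are II$_1$ factors, and put $\hat M_i=M_i'\cap M$. Assume that for every $i$ there is an index $\si(i)$ with
\[
\Delta(\hat M_i)\preceq_{M\ot M}M\ot\hat M_{\si(i)}.
\]
Then there are a decomposition $\La=\La_1\times\La'$, a scalar $s>0$, and a unitary $u\in M$ such that $uL(\La_1)u^*=M_1^s$ and $uL(\La')u^*=\hat M_1^{1/s}$.
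\end{main}

Several of the ideas are borrowed. The use of $\Delta$ comes from \cite{PV09,IPV10}, and the link between relative commutants in $M\ot M$ and centralizers in $\La$ is already present in \cite[Proposition 7.2]{IPV10}. Our compactness condition is a one-sided form of Vaes' approximate containment \cite{Va10}. The lemmas about it are variants of known facts; compare \cite[Section 4]{HPV11}, \cite[Lemma 2.3]{BV12}, and \cite[Lemma 2.4]{DHI16}. The absorption of a matrix algebra at the end of the proof follows \cite{OP03} and \cite[Theorem 4.14]{CdSS15}. What we believe to be new is the subgroup $\Omega(P)$, together with Theorem \ref{support}.

\subsection{Notations}
Von Neumann algebras are tracial and have separable predual, and inclusions are unital. We write $(N)_1$ for the unit ball of $N$ and $\mathscr U(N)$ for its unitary group. For $B\subseteq N$ we write $E_B$ for the trace preserving expectation and $\mathscr N_N(B)$ for the normalizer, and call $B$ \emph{regular} if $\mathscr N_N(B)''=N$. A hat over a factor of a tensor product or direct product, as in $\hat M_i$ or $\hat\G_i$, denotes the product of all the other factors.

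The canonical unitaries of $L(\La)$ are $(v_g)_{g\in\La}$, and $x=\sum_gx_gv_g$ is the Fourier expansion of $x\in L(\La)$. The \emph{comultiplication} is the trace preserving embedding $\Delta:L(\La)\to L(\La)\ot L(\La)$ with $\Delta(v_g)=v_g\otimes v_g$. The centralizer of $h\in\La$ is $C_\La(h)$. If $\Sg<\La$, then the Fourier coefficients of an element of $L(\Sg)'\cap L(\La)$ are constant on the orbits of $\Sg$ acting by conjugation, so they vanish on the infinite orbits.

\section{Preliminaries}

\subsection{Popa's Intertwining Techniques}
The proof relies on four standard results, which we now state. The first is Popa's criterion; see \cite[Section 3]{Va08} for this formulation.

\begin{theorem}[{\cite[Theorem 2.1 and Corollary 2.3]{Po03}}]\label{popa}
Let $P,B\subseteq N$, and let $\mathcal G\subseteq\mathscr U(P)$ be a subgroup generating $P$. The following are equivalent:
\begin{enumerate}
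\item There are $m\geq1$, a possibly non-unital normal $*$-homomorphism $\theta:P\to\mathbb M_m(B)$, and a nonzero row $w=(w_1,\dots,w_m)$ with entries in $N$ such that $xw=w\theta(x)$ for all $x\in P$.
\item No sequence $(u_\ell)$ in $\mathcal G$ satisfies $\|E_B(au_\ell b)\|_2\to0$ for all $a,b\in N$.
\end{enumerate}
\end{theorem}

When these conditions hold we write $P\preceq_NB$, or just $P\preceq B$. The relation persists if $P$ is made smaller, if $B$ is made larger, or if either is conjugated by a unitary. The convergence in (2) need only be tested for $a,b$ in a set spanning a weakly dense $*$-subalgebra.

\begin{Remarks}\label{rem}
(a) If $N=P\ot Q$ and $D\subseteq P$ is diffuse, then $D\npreceq Q$. Indeed, take $u_\ell\in\mathscr U(D)$ tending weakly to $0$ and test on elementary tensors.

(b) If $\Sg<\La$ has infinite index, then $L(\La)\npreceq L(\Sg)$. Indeed, by B.~H.~Neumann's lemma finitely many sets $g\Sg g'$ never cover $\La$, so we may take $u_\ell=v_{g_\ell}$ with $g_\ell$ eventually outside each such set.

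(c) If $N=P\ot Q$ with $P,Q$ II$_1$ factors and $s>0$, there is a decomposition $N=P^s\ot Q^{1/s}$, unique up to unitary conjugacy \cite{OP03}. The factors $Q$ and $Q^{1/s}$ have unitarily conjugate corners and factorial relative commutants, so $A\preceq Q$ if and only if $A\preceq Q^{1/s}$.
\end{Remarks}

\begin{lem}[{\cite[Lemma 3.5]{Va08}}]\label{commutant}
If $P\preceq_NB$, then $B'\cap N\preceq_NP'\cap N$.
\end{lem}

\begin{prop}[{\cite[Proposition 12]{OP03}}]\label{op}
Let $N=P\ot Q$ with $P,Q$ II$_1$ factors, and let $A\subseteq N$ be a II$_1$ subfactor such that $A'\cap N$ is a factor and $A\preceq P$. Then $uAu^*\subseteq P^r$ for some $u\in\mathscr U(N)$ and some decomposition $N=P^r\ot Q^{1/r}$.
\end{prop}

The last result is Ozawa's solidity theorem \cite{Oz03} in its form for products.

\begin{theorem}[{\cite[Theorem 15.1.5 and Lemma 15.3.3]{BO08}}]\label{ozawa}
Let $G_1,\dots,G_m\in\mathcal S_{nf}$ and $N=N_1\ot\cdots\ot N_m$, where each $N_k$ is an amplification of $L(G_k)$. If $A,B\subseteq N$ are commuting II$_1$ subfactors and $B$ is non-amenable, then $A\preceq_N\hat N_k$ for some $k$.
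\end{theorem}

The reference treats $N=L(G)$ with $G=G_1\times\dots\times G_m$, and asks only that $A'\cap N$ be non-amenable. We recall the routine passage to amplifications. For large $d$, both $N$ and $L(G)$ are corners of $\tilde N=\bigotimes_k\mathbb M_d(L(G_k))$ by elementary tensor projections; say $L(G)=e\tilde Ne$. Choose a projection $q\in B$ with $\tau(e)/\tau(q)\in\mathbb N$, and partial isometries $z_j\in\tilde N$ with $z_j^*z_j=q$ and $\sum_jz_jz_j^*=e$. The map $x\mapsto\sum_jz_jxz_j^*$ embeds $A$ unitally in $L(G)$. The relative commutant of the image contains $z_1Bz_1^*$, so it is non-amenable, and some nonzero row $w$ intertwines the image into some $L(\hat G_k)$. Any nonzero $z_j^*w$ then intertwines $A$ into $\bigotimes_{l\neq k}\mathbb M_d(L(G_l))$, which means that $A\preceq_N\hat N_k$.

\subsection{Relatively Compact Subalgebras}

\begin{definition}\label{def:compact}
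Let $B\subseteq N$. A set $X\subseteq L^2(N)$ is \emph{small over $B$} if for every $\ve>0$ there are $a_1,\dots,a_m\in N$ such that each $\xi\in X$ satisfies
\[
\Big\|\xi-\sum_{j=1}^ma_jb_j\Big\|_2\leq\ve\qquad\text{for some }b_1,\dots,b_m\in(B)_1.
\]
A subalgebra $P\subseteq N$ is \emph{compact over $B$} if $(P)_1a$ is small over $B$ for every $a\in N$.
\end{definition}

The vectors $\xi\in L^2(N)$ for which $(P)_1\xi$ is small over $B$ form a closed subspace, so compactness can be tested on a total set of vectors. Compactness persists if $P$ is made smaller or $B$ is made larger. Moreover, for $w\in\mathscr U(N)$ the identity $a_jb_jw^*=(a_jw^*)(wb_jw^*)$ shows that
\begin{equation}\label{conj}
X\text{ is small over }B\ \Longrightarrow\ Xw^*\text{ is small over }wBw^*.
\end{equation}
Thus if $P$ is compact over $B$, it is compact over every unitary conjugate of $B$.

\begin{lem}\label{compact}
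Let $B\subseteq N$.
\begin{enumerate}
\item If $P_1,\dots,P_r\subseteq N$ commute pairwise and each is compact over $B$, then $P_1\vee\dots\vee P_r\preceq B$.
\item If $P\preceq B$, if $B$ is regular, and if $\mathscr N_N(P)'\cap N=\mathbb C1$, then $P$ is compact over $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $X$ is small and $P$ is compact over $B$, then $(P)_1X$ is small over $B$. To see this, approximate $\xi\in X$ within $\ve$ by $\sum_{j=1}^ma_jb_j$, and for $x\in(P)_1$ approximate each $xa_j$ within $\ve/m$ by $\sum_la_{jl}b_{jl}$, with the $a_j$ and $a_{jl}$ independent of $x$ and $\xi$. Then $x\xi$ is within $2\ve$ of $\sum_{j,l}a_{jl}(b_{jl}b_j)$.

Starting from $X=\{1\}$, we conclude that the group $\mathcal G=\mathscr U(P_1)\cdots\mathscr U(P_r)$ is small over $B$. Choose $a_1,\dots,a_m$ for $\mathcal G$ and $\ve=1/2$. Every $u\in\mathcal G$ then satisfies
\[
\tfrac12\leq\Big|\sum_j\tau(u^*a_jb_j)\Big|\leq\sum_j\|E_B(a_j^*u)\|_2,
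\]
and Theorem \ref{popa} applies.

(2) Let $\mathcal K$ be the closed subspace of all $\xi\in L^2(N)$ with $(P)_1\xi$ small over $B$. It is nonzero, because it contains the entries of the row in Theorem \ref{popa}(1). By \eqref{conj} it is invariant under right multiplication by $\mathscr N_N(B)$, hence by $N$. So $\mathcal K=zL^2(N)$ for a nonzero projection $z\in N$. For $w\in\mathscr N_N(P)$ we have $(P)_1w\xi=w(P)_1\xi$, so $w\mathcal K=\mathcal K$. Hence $z$ commutes with $\mathscr N_N(P)$, and $z=1$.
\end{proof}

Over a group algebra, smallness is a condition on Fourier supports.

\begin{lem}\label{cosets}
Let $\Sg<\La$. A norm bounded set $X\subseteq L(\La)$ is small over $L(\Sg)$ if and only if for every $\ve>0$ there is a finite union $S$ of left cosets of $\Sg$ such that $\sum_{g\notin S}|x_g|^2\leq\ve$ for all $x\in X$.
\end{lem}

\begin{proof}
For $S=g_1\Sg\sqcup\dots\sqcup g_m\Sg$, the orthogonal projection onto $\ell^2(S)$ is given by $p_S(x)=\sum_jv_{g_j}E_{L(\Sg)}(v_{g_j}^*x)$. This formula shows that the condition is sufficient. Conversely, $p_S$ commutes with right multiplication by $L(\Sg)$, so $\|(1-p_S)\sum_ja_jb_j\|_2\leq\sum_j\|(1-p_S)a_j\|_2$ whenever $b_j\in(L(\Sg))_1$. The right side tends to $0$ as $S$ increases to $\La$.
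\end{proof}

\section{From Relative Commutants to Normal Subgroups}

In this section we construct the subgroups which will become the direct factors, and show that they are large. Throughout, $\La$ is a countable ICC group and $M=L(\La)$.

\begin{definition}
For a subalgebra $P\subseteq M$, let $\Omega(P)$ be the set of $h\in\La$ such that $P$ is compact over $L(C_\La(h))$.
\end{definition}

For example, if $\Sg$ is a normal subgroup, then $\Omega(L(\Sg))$ consists of the elements having a finite orbit under conjugation by $\Sg$. In general, $P\subseteq P_0$ implies $\Omega(P_0)\subseteq\Omega(P)$.

\begin{lem}\label{omega}
Let $P\subseteq M$ be a subalgebra.
\begin{enumerate}
\item $\Omega(P)$ is a normal subgroup of $\La$.
\item If $M=P\ot Q$, then $\Omega(P)$ and $\Omega(Q)$ intersect trivially and commute.
\item If $P$ is compact over $L(\Sg)$ for some $\Sg<\La$, then $L(\Sg)'\cap M\subseteq L(\Omega(P))$.
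\end{enumerate}
\end{lem}

\begin{proof}
(1) Clearly $1\in\Omega(P)$. The intersection of a left coset of $C_\La(h)$ with a left coset of $C_\La(k)$ lies in one left coset of $C_\La(hk^{-1})$. So Lemma \ref{cosets} shows that $h,k\in\Omega(P)$ implies $hk^{-1}\in\Omega(P)$. Normality follows from \eqref{conj}, since $L(C_\La(ghg^{-1}))=v_gL(C_\La(h))v_g^*$.

(2) If $h\in\Omega(P)\cap\Omega(Q)$, then $M\preceq L(C_\La(h))$ by Lemma \ref{compact}(1). By Remark \ref{rem}(b) the conjugacy class of $h$ is finite, so $h=1$. Normal subgroups with trivial intersection commute.

(3) If $h$ has a finite orbit under conjugation by $\Sg$, then every left coset of $\Sg$ is covered by finitely many left cosets of $C_\La(h)$, and $h\in\Omega(P)$ by Lemma \ref{cosets}. Elements of $L(\Sg)'\cap M$ are supported on such $h$.
\end{proof}

The next theorem is the heart of the proof.

\begin{theorem}\label{support}
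Let $P,R\subseteq M$ be subalgebras such that $\Delta(P)$ is compact over $M\ot R$. Then
\[
\Delta(R)'\cap(M\ot M)\subseteq L(\Theta),
\]
where $\Theta$ is the subgroup $\{(g,hg):g\in\La,\ h\in\Omega(P)\}$ of $\La\times\La$.
\end{theorem}

\begin{proof}
For $F\subseteq\La$, let $e_F$ be the orthogonal projection of $L^2(M\ot M)$ onto the closed span of $\{v_g\otimes v_{hg}:g\in\La,\ h\in F\}$. Checking on basis vectors, we see that
\begin{equation}\label{eF}
e_F(\xi\Delta(b))=e_F(\xi)\Delta(b),\qquad e_{gFg^{-1}}(\Delta(v_g)\xi)=\Delta(v_g)e_F(\xi)
\end{equation}
for all $\xi\in L^2(M\ot M)$, $b\in M$, and $g\in\La$.

Let $y\in\Delta(R)'\cap(M\ot M)$ with $\|y\|\leq1$, and let $h\in\La$ be such that $c=\|e_{\{h\}}(y)\|_2$ is nonzero. We must show that $h\in\Omega(P)$. It is enough to prove that $X=(P)_1v_k$ is small over $L(C_\La(h))$ for each $k\in\La$.

Fix $k$ and $\ve>0$. By hypothesis $\Delta(X)$ is small over $M\ot R$. So there are $a_1,\dots,a_m\in M\ot M$ such that for every $x\in X$,
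\[
\Big\|\Delta(x)-\sum_ja_jb_j\Big\|_2\leq\ve\qquad\text{for some }b_j\in(M\ot R)_1.
\]
Apply $\Phi=\operatorname{id}\otimes\Delta$ and multiply on the right by $1\otimes y$. Since $\Phi(b_j)\in M\ot\Delta(R)$ commutes with $1\otimes y$, we get
\begin{equation}\label{approx}
\Big\|\sum_gx_g\,v_g\otimes\Delta(v_g)y-\sum_j\eta_j\Phi(b_j)\Big\|_2\leq\ve,
\qquad\text{where }\eta_j=\Phi(a_j)(1\otimes y).
\end{equation}
The vectors $\eta_j$ do not depend on $x$. Choose a finite set $F\subseteq\La$ such that $\|(1\otimes e_{\La\setminus F})\eta_j\|_2\leq\ve/m$ for all $j$. By the first identity in \eqref{eF}, the projection $1\otimes e_{\La\setminus F}$ commutes with right multiplication by the contractions $\Phi(b_j)$. Applying it in \eqref{approx} therefore gives
\[
\sum_g|x_g|^2\,\|e_{\La\setminus F}(\Delta(v_g)y)\|_2^2\leq4\ve^2.
\]
If $ghg^{-1}\notin F$, the second identity in \eqref{eF} gives
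\[
\|e_{\La\setminus F}(\Delta(v_g)y)\|_2\geq\|e_{\{ghg^{-1}\}}(\Delta(v_g)y)\|_2=c.
\]
Hence, with $S=\{g\in\La:ghg^{-1}\in F\}$, we have $\sum_{g\notin S}|x_g|^2\leq4\ve^2/c^2$ for all $x\in X$. Since $S$ is a finite union of left cosets of $C_\La(h)$, Lemma \ref{cosets} finishes the proof.
\end{proof}

\begin{cor}\label{large}
Let $P,R,T\subseteq M$ be subalgebras such that $\Delta(P)$ is compact over $M\ot R$ and $\Delta(R)\preceq M\ot T$. Then $T'\cap M\preceq_ML(\Omega(P))$.
\end{cor}

\begin{proof}
Lemma \ref{commutant} and Theorem \ref{support} give $1\otimes(T'\cap M)\preceq L(\Theta)$. For $u\in M$ and $g,g',k,k'\in\La$ we have
\[
\big\|E_{L(\Theta)}\big((v_g\otimes v_{g'})(1\otimes u)(v_k\otimes v_{k'})\big)\big\|_2
=\big\|E_{L(\Omega(P))}(v_{g'}uv_{k'}v_{gk}^*)\big\|_2.
\]
So if a sequence of unitaries $(u_\ell)$ witnessed $T'\cap M\npreceq L(\Omega(P))$ in Theorem \ref{popa}, then $(1\otimes u_\ell)$ would witness $1\otimes(T'\cap M)\npreceq L(\Theta)$.
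\end{proof}

\section{Proofs of the Main Results}

We first show that two large commuting normal subgroups already force a direct product decomposition. Note that if $M=L(\La)$ is a separable II$_1$ factor, then $\La$ is countable and ICC. Note also that Lemma \ref{compact}(2) applies whenever $P$ is a tensor factor of $M$ and $B$ is the algebra of a normal subgroup, since both are then regular.

\begin{prop}\label{split}
Let $M=L(\La)=P\ot Q$ with $P,Q$ II$_1$ factors. Suppose that $\Sg,\Sg'$ are commuting normal subgroups of $\La$ with $P\preceq L(\Sg)$ and $Q\preceq L(\Sg')$. Then $\La=\Omega(Q)\times\Omega(P)$, and there are $s>0$ and $u\in\mathscr U(M)$ with
\[
uL(\Omega(Q))u^*=P^s,\qquad uL(\Omega(P))u^*=Q^{1/s}.
\]
\end{prop}

\begin{proof}
Put $A=L(\Omega(Q))$ and $B=L(\Omega(P))$. By Lemma \ref{omega}(2) these algebras commute and $A\cap B=\mathbb C1$. By Lemmas \ref{compact}(2) and \ref{omega}(3),
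\[
L(\Sg)\subseteq L(\Sg')'\cap M\subseteq A,\qquad L(\Sg')\subseteq L(\Sg)'\cap M\subseteq B.
\]
It follows that $B\subseteq A'\cap M\subseteq L(\Sg)'\cap M\subseteq B$. Thus $A'\cap M=B$, and likewise $B'\cap M=A$. In particular $A$ and $B$ both have center $A\cap B=\mathbb C1$. We also have $P\preceq A$ and $Q\preceq B$, so $A$ and $B$ are II$_1$ factors, and Lemma \ref{commutant} gives $B\preceq Q$ and $A\preceq P$.

By Proposition \ref{op} there are $u\in\mathscr U(M)$ and $r>0$ with $uAu^*\subseteq P^r$. Taking relative commutants in $M=P^r\ot Q^{1/r}$, we find
\[
uBu^*=D\ot Q^{1/r},\qquad\text{where }D=(uAu^*)'\cap P^r.
\]
The algebra $D$ is a factor because $B$ is. Since $B\preceq Q$ we have $D\preceq Q^{1/r}$ by Remark \ref{rem}(c), so $D$ is not diffuse by Remark \ref{rem}(a). Hence $D\cong\mathbb M_d(\mathbb C)$ for some $d$. With $s=r/d$, moving $D$ across the tensor sign gives the decomposition $M=P^s\ot Q^{1/s}$, in which $P^s=D'\cap P^r$ and $Q^{1/s}=uBu^*$. Taking relative commutants once more, $uAu^*=P^s$. So $A\vee B=M$, that is, $\Omega(Q)\Omega(P)=\La$.
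\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The normalizer of $\Delta(\hat M_i)$ generates an algebra containing $\Delta(M)$, and $\Delta(M)'\cap(M\ot M)=\mathbb C1$ because $\La$ is ICC. Each $M\ot\hat M_j$ is regular in $M\ot M$. So Lemma \ref{compact}(2) shows that
\begin{equation}\label{hyp}
\Delta(\hat M_i)\text{ is compact over }M\ot\hat M_{\si(i)}\quad\text{for every }i.
\end{equation}

\begin{claim}\label{perm}
The map $\si$ is a permutation of $\{1,\dots,n\}$.
\end{claim}

\noindent\emph{Proof of Claim \ref{perm}.}
Suppose that $\si(i)=\si(k)=j$ with $i\neq k$. Since $M_i\subseteq\hat M_k$, both $\Delta(\hat M_i)$ and $\Delta(M_i)$ are compact over $M\ot\hat M_j$. Lemma \ref{compact}(1) then gives $\Delta(M)\preceq M\ot\hat M_j$. On the other hand $M\npreceq\hat M_j$ by Remark \ref{rem}(a), and by Theorem \ref{popa} this is witnessed by a sequence of group unitaries $(v_{g_\ell})$. Testing on elementary tensors, we see that $(v_{g_\ell}\otimes v_{g_\ell})$ witnesses $\Delta(M)\npreceq M\ot\hat M_j$, a contradiction. \hfill$\blacksquare$

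\medskip
In view of \eqref{hyp}, Corollary \ref{large} applies with $P=\hat M_i$, $R=\hat M_{\si(i)}$, and $T=\hat M_{\si^2(i)}$. It gives $M_{\si^2(i)}\preceq L(\Omega(\hat M_i))$. By Claim \ref{perm} we may define normal subgroups $\Sg_1,\dots,\Sg_n$ by $\Sg_{\si^2(i)}=\Omega(\hat M_i)$, and then
\[
M_j\preceq L(\Sg_j)\quad\text{for every }j.
\]
These subgroups commute pairwise. Indeed, for $k\neq i$ we have $\Omega(\hat M_k)\subseteq\Omega(M_i)$, which commutes with $\Omega(\hat M_i)$ by Lemma \ref{omega}(2).

Put $\Sg'=\Sg_2\cdots\Sg_n$, a normal subgroup commuting with $\Sg_1$. By Lemma \ref{compact}(2) each of $M_2,\dots,M_n$ is compact over $L(\Sg')$, so $\hat M_1\preceq L(\Sg')$ by Lemma \ref{compact}(1). Now apply Proposition \ref{split} with $P=M_1$, $Q=\hat M_1$, and $\Sg=\Sg_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We use induction on $n$, the case $n=1$ being trivial. Let $n\geq2$, and write $M=L(\La)=M_1\ot\cdots\ot M_n$ with $M_1=L(\G_1)^t$ and $M_i=L(\G_i)$ for $i\geq2$.

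For each $i$, the subfactor $\Delta(\hat M_i)$ commutes with the non-amenable subfactor $\Delta(M_i)$. Theorem \ref{ozawa}, applied to the $2n$ tensor factors of $M\ot M$, gives an index $j$ with $\Delta(\hat M_i)\preceq M\ot\hat M_j$ or $\Delta(\hat M_i)\preceq\hat M_j\ot M$. These alternatives are equivalent, because the flip of $M\ot M$ fixes $\Delta(M)$ pointwise. So Theorem \ref{B} provides $\La=\La_1\times\La'$, $s>0$, and $w\in\mathscr U(M)$ with
\[
wL(\La_1)w^*=L(\G_1)^{ts},\qquad wL(\La')w^*=L(\hat\G_1)^{1/s}.
\]
The second equality presents $L(\hat\G_1)^{1/s}$ as the group algebra of $\La'$. By induction there are a decomposition $\La'=\La_2\times\dots\times\La_n$, scalars $t_i>0$ with $t_2\cdots t_n=1/s$, and a unitary $w'\in L(\hat\G_1)^{1/s}$ which conjugates $wL(\La_i)w^*$ onto $L(\G_i)^{t_i}$ for all $i\geq2$. Since $w'$ commutes with $L(\G_1)^{ts}$, the theorem holds with $u=w'w$ and $t_1=ts$.
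\end{proof}

\subsection{Remarks on the use of bi-exactness}
Bi-exactness and non-amenability enter only through Theorem \ref{ozawa}, which verifies the hypothesis of Theorem \ref{B}. In Theorem \ref{B} itself the $M_i$ need not be group factors, and they need not be prime or full. The same hypothesis is the first step in Drimbe's proof of product rigidity for groups whose factors admit s-malleable deformations \cite[(1.1)]{Dr20}, so Theorem \ref{B} can replace the later steps of that argument as well.

\begin{thebibliography}{CdSS15}

\bibitem[BV12]{BV12} M. Berbec and S. Vaes, \emph{W$^*$-superrigidity for group von Neumann algebras of left-right wreath products}, Proc. Lond. Math. Soc. \textbf{108} (2014), 1116--1152.

\bibitem[BO08]{BO08} N. P. Brown and N. Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. \textbf{88}, Amer. Math. Soc., 2008.

\bibitem[CdSS15]{CdSS15} I. Chifan, R. de Santiago, and T. Sinclair, \emph{W$^*$-rigidity for the von Neumann algebras of products of hyperbolic groups}, Geom. Funct. Anal. \textbf{26} (2016), 136--159; arXiv:1508.04678.

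\bibitem[CDD20]{CDD20} I. Chifan, A. Diaz-Arias, and D. Drimbe, \emph{New examples of W$^*$ and C$^*$-superrigid groups}, Adv. Math. \textbf{412} (2023); arXiv:2010.01223.

\bibitem[CN26]{CN26} I. Chifan and N. Vijayakumar Nair, \emph{Structural results for twisted II$_1$ factors of product groups}, preprint, arXiv:2612.16171.

\bibitem[Co76]{Co76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem[Dr20]{Dr20} D. Drimbe, \emph{Product rigidity in von Neumann and C$^*$-algebras via s-malleable deformations}, Comm. Math. Phys. \textbf{388} (2021), 329--349; arXiv:2012.04089.

\bibitem[DHI16]{DHI16} D. Drimbe, D. Hoff, and A. Ioana, \emph{Prime II$_1$ factors arising from irreducible lattices in products of rank one simple Lie groups}, J. Reine Angew. Math. \textbf{757} (2019), 197--246; arXiv:1611.02209.

\bibitem[HPV11]{HPV11} C. Houdayer, S. Popa, and S. Vaes, \emph{A class of groups for which every action is W$^*$-superrigid}, Groups Geom. Dyn. \textbf{7} (2013), 577--590.

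\bibitem[Io11]{Io11} A. Ioana, \emph{Uniqueness of the group measure space decomposition for Popa's $\mathcal{HT}$ factors}, Geom. Funct. Anal. \textbf{22} (2012), 699--732.

\bibitem[IPV10]{IPV10} A. Ioana, S. Popa, and S. Vaes, \emph{A class of superrigid group von Neumann algebras}, Ann. of Math. \textbf{178} (2013), 231--286.

\bibitem[Oz03]{Oz03} N. Ozawa, \emph{Solid von Neumann algebras}, Acta Math. \textbf{192} (2004), 111--117.

\bibitem[OP03]{OP03} N. Ozawa and S. Popa, \emph{Some prime factorization results for type II$_1$ factors}, Invent. Math. \textbf{156} (2004), 223--234.

\bibitem[Po03]{Po03} S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. \textbf{165} (2006), 369--408.

\bibitem[PV09]{PV09} S. Popa and S. Vaes, \emph{Group measure space decomposition of II$_1$ factors and W$^*$-superrigidity}, Invent. Math. \textbf{182} (2010), 371--417.

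\bibitem[PV12]{PV12} S. Popa and S. Vaes, \emph{Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of hyperbolic groups}, J. Reine Angew. Math. \textbf{694} (2014), 215--239.

\bibitem[Va08]{Va08} S. Vaes, \emph{Explicit computations of all finite index bimodules for a family of II$_1$ factors}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 743--788.

\bibitem[Va10]{Va10} S. Vaes, \emph{One-cohomology and the uniqueness of the group measure space decomposition of a II$_1$ factor}, Math. Ann. \textbf{355} (2013), 661--696.

\end{thebibliography}

\end{document}
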